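\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\title{Exact quantum dissipation for a moving Dirichlet point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the dynamical Casimir problem for a massless scalar field in 3 spatial dimensions coupled to a point-like object. The solution holds for every stable value of the coupling and for any smooth relativistic world-line which is inertial outside a finite interval. We obtain the Bogoliubov transformation, the distribution of the number of quanta, and the imaginary part of the effective action. The Dirichlet limit turns out to be an infrared catastrophe, which corrects the finite result reported at second order in the motion. The vacuum persistence probability vanishes as an inverse logarithm of the scattering length if the object recovers its initial velocity. Otherwise it vanishes as a power, whose exponent we find exactly. For a massive field in 2 spatial dimensions, we show that bending a stable world-line lowers the Euclidean effective action, to all orders.
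\end{abstract}

\section{Introduction}\label{sec:intro}
An accelerated object which scatters a quantum field turns vacuum fluctuations into real quanta. In one spatial dimension this phenomenon, the Dynamical Casimir Effect (DCE), can be solved for an arbitrary trajectory, both for perfect~\cite{moore} and for semitransparent~\cite{nico} mirrors, and new closed forms for the number of quanta are still being found~\cite{good}. In higher dimensions one usually expands about a simple motion. This is the case in the functional~\cite{GK} and scattering~\cite{MGK} approaches, in the treatment of almost uniformly accelerated spheres~\cite{AI}, and in recent calculations for Dirichlet surfaces, which reach the fourth order in the deformation~\cite{FG}.

The DCE due to a point-like object in $d=2$ and $d=3$ spatial dimensions was formulated by Fosco, Junior and Oxman~\cite{FJO}. They wrote the effective action $\Gamma$ as a formal determinant on the world-line, renormalized the coupling, and evaluated $\Gamma$ to second order in the amplitude of a non-relativistic motion. For $d=3$ they reported a finite dissipative kernel, $|\omega|^3/256$, in the Dirichlet limit. For a massive field in $d=2$, they found that the Euclidean action is lowered at weak coupling or small curvature.

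Here we remove the restrictions on amplitude and speed. For $d=3$, we derive exact expressions for the vacuum persistence probability $P_0=e^{-2\,{\rm Im}\Gamma}$ and for the mean number of quanta $N$, Eqs.~\eqref{P0} and \eqref{N}. We then determine $P_0$ in the Dirichlet limit, where the inverse scattering length $\kappa$ tends to zero. If the motion is not inertial, and $\chi$ is the rapidity between the initial and final velocities,
\begin{equation}\label{summary}
P_0\sim\frac{\rm const.}{\log(1/\kappa)}\quad(\chi=0)\;,\qquad
P_0=\kappa^{\gamma(\chi)+o(1)}\quad(\chi>0)\;,
\end{equation}
with $\gamma(\chi)$ given by \eqref{gamma}. Neither law can be seen at a finite order in the motion. For $d=2$, we extend the sign found in~\cite{FJO} to all stable curves with straight ends.

The solution in $d=3$ rests on a known fact: the self-field of a point source is local in proper time. Lin and Hu used it to solve the Heisenberg equations of an accelerated oscillator~\cite{LH}, and an equation for the strength of a classical moving point scatterer appears in~\cite{LHL}. Infrared logarithms at $\kappa=0$ were found in~\cite{Zhou}, for a point at rest whose coupling is switched on. To our knowledge, the exact expressions for $P_0$ and $N$ and the laws \eqref{summary} are new.

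In Sect.~\ref{sec:sys} we define the system and solve its field equation. Sect.~\ref{sec:exact} contains the exact results at finite coupling, and Sect.~\ref{sec:dir} their Dirichlet limit. The case $d=2$ is treated in Sect.~\ref{sec:d2}, and Sect.~\ref{sec:conc} is devoted to the conclusions.

\section{The system}\label{sec:sys}
Until Sect.~\ref{sec:d2} we take $d=3$ and work in real time, with signature $(+---)$. The world-line $y(\tau)$ is smooth, timelike and parametrized by proper time. Its velocity $u=\dot y$ takes constant values $u_\pm$ for $\pm\tau\ge T$, and $\cosh\chi\equiv u_+\cdot u_-$. We use units where $T=1$. The letters $c,C$ stand for positive constants which may depend on the world-line, but not on the coupling.

The action is
\begin{equation}
{\mathcal S}=\frac12\int d^4x\,\partial_\mu\varphi\,\partial^\mu\varphi-\frac\lambda2\int d\tau\,[\varphi(y(\tau))]^2\;,
\end{equation}
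so that the field is sourced by an induced charge $q(\tau)$:
\begin{equation}
\Box\varphi=J\;,\qquad J(x)=\int d\tau\,q(\tau)\,\delta^4(x-y(\tau))\;.
\end{equation}
Formally $q=-\lambda\varphi(y)$. Renormalization replaces $\lambda$ by $\lambda_r$, and $\varphi(y)$ by its finite part. In other words, the average of $\varphi$ over a sphere of radius $r$ in the instantaneous rest frame must satisfy
\begin{equation}\label{bc}
\varphi_{\rm av}(\tau,r)=\frac{q(\tau)}{4\pi}\Big(\frac1r+\kappa\Big)+o(1)\;,\qquad \kappa\equiv-\frac{4\pi}{\lambda_r}\;.
\end{equation}
This is the standard condition for a point interaction~\cite{AGHH}, and we take it as the definition of the renormalized model. For a point at rest it gives the Euclidean kernel $\lambda_r^{-1}-|\omega|/4\pi$ of~\cite{FJO}. The Dirichlet limit of that work is $\kappa\to0$.

The retarded solution is $\varphi=\varphi_{\rm in}+q(\tau_r)/4\pi R$, where $\varphi_{\rm in}$ is a free field, $\tau_r$ is the retarded time and $R=u(\tau_r)\cdot(x-y(\tau_r))$. At $x=y(\tau)+rn$, with $n\cdot u=0$ and $n^2=-1$, one has $\tau-\tau_r=r+\frac12r^2n\cdot\dot u+O(r^3)$ and $R=r-\frac12r^2n\cdot\dot u+O(r^3)$. Hence
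\begin{equation}
\varphi=\frac{q}{4\pi r}+j-\frac{\dot q}{4\pi}+\frac{q\,n\cdot\dot u}{8\pi}+O(r)\;,\qquad j(\tau)\equiv\varphi_{\rm in}(y(\tau))\;.
\end{equation}
The acceleration drops out of the average, and \eqref{bc} becomes $\dot q+\kappa q=4\pi j$. For $\kappa<0$ there is a runaway mode, so we assume $\kappa>0$. The only solution which does not grow exponentially in the past is then
\begin{equation}\label{g}
q=g\,j\;,\qquad g=\frac{4\pi}{\kappa-i\omega}\;,\qquad\omega\equiv i\partial_\tau\;.
\end{equation}
The kernel of $g$ is $4\pi\theta(s)e^{-\kappa s}$, where from now on $s\equiv\tau-\tau'$. Note that $g$ is the same for all world-lines.

\section{Exact effective action for the massless field}\label{sec:exact}
\subsection{The free field on the world-line}
The squared interval between two points of the world-line is
\begin{equation}
\sigma^2=(y(\tau)-y(\tau'))^2=s^2h\;,\qquad h=\int_0^1\!\!\int_0^1dx\,dx'\,u(\tau'+xs)\cdot u(\tau'+x's)\;.
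\end{equation}
Since $u\cdot u'=1-\frac12(u-u')^2\ge1$, we have $1\le h\le C$, and $h-1$ is $s^2$ times a smooth function. The two-point function $W(\tau,\tau')=\langle j(\tau)j(\tau')\rangle=-[4\pi^2h\,(s-i0)^2]^{-1}$ therefore splits into its inertial value and a remainder, as in the theory of particle detectors~\cite{LS}:
\begin{equation}\label{D}
D(\tau,\tau')=\frac1{4\pi^2}\Big(\frac1{s^2}-\frac1{\sigma^2}\Big)\ge0\;.
\end{equation}
The kernel $D$ is smooth and symmetric, and it is identically zero only for inertial motion. As operators on $L^2(d\tau)$, with a bar denoting complex conjugation,
\begin{equation}\label{W}
W=W_++D\;,\qquad\overline W=W_-+D\;,\qquad W_\pm=\frac{|\omega|\,\theta(\pm\omega)}{2\pi}\;.
\end{equation}

We shall need the decay of $D$. Let $\rho=1+|\tau|$ and $\rho'=1+|\tau'|$. If $\tau$ and $\tau'$ lie on the same straight end, $D=0$. Otherwise, outside a compact set, $\sigma^2\ge s^2\ge c(\rho+\rho')^2$. Using $|\partial_\tau^ly^\mu|\le C_l\rho^{1-l}$, we find
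\begin{equation}\label{decay}
|\partial_\tau^l\partial_{\tau'}^{l'}D|\le C_{ll'}\,\rho^{-l}\rho'^{-l'}(\rho+\rho')^{-2}\;.
\end{equation}
It follows that both factors in
\begin{equation}\label{trace}
D=\big[(1+\partial_\tau)^{-1}\rho^{-3/4}\big]\big[\rho^{3/4}(1+\partial_\tau)D\big]
\end{equation}
are Hilbert--Schmidt operators, so that $D$ is of trace class. Standard properties of traces and Fredholm determinants~\cite{Simon} will be used freely.

\subsection{The Bogoliubov transformation}
Write $\varphi_{\rm in}=\int\frac{d^3k}{(2\pi)^32|{\bf k}|}(a_ke^{-ik\cdot x}+{\rm h.c.})$, and define a map into the one-particle space by
\begin{equation}
(Vf)(k)=\int d\tau\,e^{ik\cdot y(\tau)}f(\tau)\;.
\end{equation}
Then $V^\dagger V=W$ and $j=V^\dagger a+\overline V^\dagger a^\dagger$. By \eqref{W}, $V\Lambda^{-1}$ is bounded, where $\Lambda=(1+\omega^2)^{1/4}$; so is $\Lambda g\Lambda$. The outgoing free field is $\varphi_{\rm out}=\varphi_{\rm in}+(G_{\rm ret}-G_{\rm adv})J$, that is, $a_{\rm out}=a+iVq$. Inserting \eqref{g}, we obtain
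\begin{equation}\label{bog}
a_{\rm out}=\alpha\,a+\beta\,a^\dagger\;,\qquad\alpha=1+iVgV^\dagger\;,\qquad\beta=iVg\overline V^\dagger\;,
\end{equation}
where $\alpha$ and $\beta$ are bounded.

Let us check that \eqref{bog} is canonical. It acts on $(a,a^\dagger)$ as ${\mathcal B}=1+i\Sigma{\mathcal V}g{\mathcal V}^\dagger$, where ${\mathcal V}f=(Vf,\overline Vf)$ and $\Sigma={\rm diag}(1,-1)$. Now ${\mathcal V}^\dagger\Sigma{\mathcal V}=W-\overline W=\omega/2\pi$ commutes with $g$, and \eqref{g} gives
\begin{equation}\label{opt}
i(g-g^\dagger)=-g\,(W-\overline W)\,g^\dagger\;.
\end{equation}
Therefore ${\mathcal B}\Sigma{\mathcal B}^\dagger={\mathcal B}^\dagger\Sigma{\mathcal B}=\Sigma$, as required.

\subsection{Vacuum persistence and number of quanta}
A canonical transformation is unitarily implementable if and only if $\beta$ is Hilbert--Schmidt. In that case, the probabilities $P_n$ of finding $n$ outgoing quanta in the incoming vacuum are generated by $\det[1+(1-z^2)\beta\beta^\dagger]^{-1/2}$~\cite{Shale}.

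We have $\beta\beta^\dagger=Vg\overline Wg^\dagger V^\dagger$. To reduce this operator to the world-line, we introduce
\begin{equation}
Z=g\overline Wg^\dagger W=gW_-g^\dagger D+gDg^\dagger W_++gDg^\dagger D\;,
\end{equation}
where $W_-W_+=0$ has been used. Every term contains $D$ and bounded factors, so $Z$ is of trace class, and the same is true of $\Lambda Z$. For bounded operators, $XY$ and $YX$ have the same non-zero spectrum, including multiplicities. Moving the factor $V\Lambda^{-1}$ from left to right turns $\beta\beta^\dagger$ into $(\Lambda Z)\Lambda^{-1}$, and moving $\Lambda^{-1}$ to the left turns this into $Z$. The eigenvalues of the non-negative operator $\beta\beta^\dagger$ are thus those of $Z$, and they are summable. Hence $\beta$ is Hilbert--Schmidt, and
\begin{equation}\label{gen}
\sum_nP_nz^n=\det\big[1+(1-z^2)Z\big]^{-1/2}\;.
\end{equation}

At $z=0$ the determinant factorizes. Indeed, \eqref{opt} implies $1+Z=(1+igW)(1-ig^\dagger W)$. The operator $U=1+igW_+=(\kappa+i|\omega|)/(\kappa-i\omega)$ is unitary, and
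\begin{equation}
1+igW=U(1+G^\dagger D)\;,\quad1-ig^\dagger W=U^\dagger(1+GD)\;,\quad G\equiv\frac{4\pi}{|\omega|+i\kappa}\;.
\end{equation}
Thus $\det(1+Z)=|\det(1+GD)|^2$, and we arrive at
\begin{equation}\label{P0}
\boxed{\;P_0=e^{-2\,{\rm Im}\Gamma}=\Big|\det\Big(1+\frac{4\pi}{|\omega|+i\kappa}\,D\Big)\Big|^{-1}\;.}
\end{equation}
This gives a precise meaning, in real time, to the formal determinant of~\cite{FJO}. It needs no subtraction beyond the renormalization of $\lambda$.

The mean number of quanta is $N=\Tr Z$. Since $g^\dagger g\,(W_++W_-)=G+G^\dagger$,
\begin{equation}\label{N}
\boxed{\;N=8\pi\,\Tr\Big(\frac{|\omega|}{\omega^2+\kappa^2}\,D\Big)+\Tr\big(gDg^\dagger D\big)\;.}
\end{equation}
The expansion of $N$ in powers of $D$ thus stops at second order.

The second term in \eqref{N} is non-negative, because the kernels of $g$ and $D$ are. As $D$ is real, the first term equals $2\,\Tr(\nu D)$ with $\nu=g^\dagger gW_-$. Since $\nu W_+=0$, this is twice the squared Hilbert--Schmidt norm of $V\nu^{1/2}$. If it vanishes, $D$ annihilates all functions of negative frequency and, being real, also those of positive frequency. We conclude that $0<N<\infty$ for every non-inertial motion in our class.

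\subsection{The small-departure limit}
Let $y=(t,\eta(t))$, with $\eta$ small and of compact support. To lowest order,
\begin{equation}
D^{(2)}=\frac{1}{4\pi^2s^4}\Big[s\int_{\tau'}^\tau dt\,\dot\eta^2-(\eta(\tau)-\eta(\tau'))^2\Big]\;,
\end{equation}
and ${\rm Im}\,\Gamma^{(2)}=\frac12{\rm Re}\,\Tr(GD^{(2)})$. We use
\begin{equation}
\int d\tau\,D^{(2)}(\tau+s,\tau)=\int\frac{d\Omega}{2\pi}\,|\tilde\eta(\Omega)|^2\,\frac{\Omega^2s^2-2+2\cos\Omega s}{4\pi^2s^4}\;.
\end{equation}
The Fourier transform in $s$ of the last fraction is $(|\Omega|-|\omega|)^3\,\theta(|\Omega|-|\omega|)/12\pi$. Therefore ${\rm Im}\,\Gamma^{(2)}=\frac12\int\frac{d\Omega}{2\pi}|\tilde\eta(\Omega)|^2F(|\Omega|)$, with
\begin{align}\label{F}
F(\Omega)&=\frac1{3\pi}\int_0^\Omega d\omega\,\frac{\omega\,(\Omega-\omega)^3}{\omega^2+\kappa^2}\nonumber\\
&=\frac1{3\pi}\Big[\frac{\Omega^3-3\Omega\kappa^2}{2}\log\Big(1+\frac{\Omega^2}{\kappa^2}\Big)+(3\Omega^2\kappa-\kappa^3)\arctan\frac\Omega\kappa\nonumber\\
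&\hspace{1.6cm}-\frac{11}6\Omega^3+\kappa^2\Omega\Big]\;.
\end{align}
For $\Omega\ll\kappa$, $F\simeq\Omega^5/60\pi\kappa^2$, in agreement with the Born approximation in $\lambda_r$. For $\Omega\gg\kappa$,
\begin{equation}
F\simeq\frac{\Omega^3}{3\pi}\Big(\log\frac\Omega\kappa-\frac{11}6\Big)\;.
\end{equation}
This replaces the value $\Omega^3/256$ of~\cite{FJO}. The logarithm can already be seen in Eq.~(31) of that work, whose integrand $|\nu|^3/|\nu+\omega|$ is not integrable at $\nu=-\omega$. The expansion in the motion thus fails as $\kappa\to0$, and we must return to \eqref{P0}.

\section{The Dirichlet limit}\label{sec:dir}
We now fix a non-inertial world-line and let $\kappa\to0^+$.

\subsection{$\chi=0$}
Here $y(\tau)=u_+\tau+O(1)$, so that $\sigma^2-s^2=O(1+|s|)$ and $D\le C(\rho+\rho')^{-3}$. In particular,
\begin{equation}
{\mathcal E}=\int d\tau\,d\tau'\,D(\tau,\tau')
\end{equation}
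is finite and positive. It is the Minkowskian version of the M\"obius energy of a curve~\cite{OHara}.

The kernel of $G$ depends only on $\kappa|s|$. With $\ell\equiv4\log(1/\kappa)$, the expansion of the sine and cosine integrals gives
\begin{equation}
G(s)=4\int_0^\infty d\omega\,\frac{\cos\omega s}{\omega+i\kappa}=\ell+G_*(s)+O\big((\kappa|s|)^{1/8}\big)\;,
\end{equation}
where $G_*(s)=-4(\log|s|+\gamma_E+i\pi/2)$. The error bound holds for all $s\neq0$, since the remainder is $O(\kappa|s|)$ for small $\kappa|s|$ and grows only logarithmically for large $\kappa|s|$.

Let $w=\rho^{-3/4}$. The operators $Gw$, $wG_*w$ and $D_w=w^{-1}Dw^{-1}$ are Hilbert--Schmidt, and in that norm
\begin{equation}\label{wGw}
wGw=\ell\,|w\rangle\langle w|+wG_*w+O(\kappa^{1/8})\;.
\end{equation}
By cyclicity, $\Tr(GD)=\Tr(wGwD_w)=\ell{\mathcal E}+O(1)$. The second term of \eqref{N} is at most $16\pi^2{\mathcal E}^2$, since the kernel of $g$ lies between $0$ and $4\pi$. Hence
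\begin{equation}\label{Nlog}
N=8\,{\mathcal E}\log\frac1\kappa+O(1)\;.
\end{equation}

The term proportional to $\ell$ in \eqref{wGw} has rank one, so the determinant is an affine function of its coefficient. Determinants are also locally Lipschitz in the trace norm. Therefore
\begin{equation}
\det(1+GD)=\det(1+wGwD_w)=c_0+c_1\ell+O(\ell\kappa^{1/8})\;,
\end{equation}
where $c_0=\det(1+wG_*wD_w)$ and $c_0+c_1=\det(1+w(1+G_*)wD_w)$, the kernel $1+G_*$ being $1+G_*(s)$. Moreover, $c_1\ne0$, because
\begin{equation}
|\det(1+GD)|^2=\det(1+\beta\beta^\dagger)\ge1+N
\end{equation}
is unbounded by \eqref{Nlog}. We thus obtain
\begin{equation}\label{loglog}
\boxed{\;{\rm Im}\,\Gamma=\frac12\log\log\frac1\kappa+\frac12\log(4|c_1|)+o(1)\;.}
\end{equation}
The leading term is the same for all such world-lines. Second-order perturbation theory would give $2{\mathcal E}\log(1/\kappa)$ instead.

\subsection{$\chi>0$}
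Seen from afar, the world-line now has a cusp, and every scale between $1$ and $1/\kappa$ contributes. To add up those contributions, we set
\begin{equation}
B=4\pi D\;,\qquad H_t=|\omega|+tB\;,\qquad R_t=(H_t+i\kappa)^{-1}\;,
\end{equation}
with $0<t\le1$. Differentiating $\log\det(1+tGD)$ with respect to $t$,
\begin{equation}\label{tint}
2\,{\rm Im}\,\Gamma={\rm Re}\int_0^1dt\,\Tr(R_tB)\;.
\end{equation}
We first study the scale-invariant problem, then bound the contribution of each scale, and finally take the limit.

\subsubsection{The scale-invariant operator}
As $L\to\infty$, $B_L(\tau,\tau')\equiv L^2B(L\tau,L\tau')$ converges, locally uniformly for $\tau\tau'\ne0$, to a kernel $B_\infty$. It vanishes for $\tau\tau'>0$. For $\tau=\pm e^x$ and $\tau'=\mp e^{x'}$, it is given by
\begin{equation}
|\tau\tau'|\,B_\infty=\frac1{2\pi}\Big[\frac1{\cosh(x-x')+1}-\frac1{\cosh(x-x')+\cosh\chi}\Big]\;.
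\end{equation}
We regard functions of $\tau=\pm e^x$ as two-component functions of $x$. Then $|\tau|(|\omega|+tB_\infty)$ is a convolution in $x$. Its symbol follows from
\begin{equation}
\int dx\,\frac{e^{ipx}}{\cosh x+\cosh\chi}=\frac{2\pi\sin p\chi}{\sinh\chi\,\sinh\pi p}\;,
\end{equation}
and from the fact that $|\tau||\omega|$ multiplies $|\tau|^{ip}$ by $p\tanh\frac{\pi p}2$, and ${\rm sgn}(\tau)|\tau|^{ip}$ by $p\coth\frac{\pi p}2$. The result is
\begin{equation}\label{symbol}
m_t(p)=\frac{p}{\sinh\pi p}\begin{pmatrix}\cosh\pi p&-r_t\\-r_t&\cosh\pi p\end{pmatrix},\qquad r_t=1-t+t\,\frac{\sin p\chi}{p\sinh\chi}\;.
\end{equation}
Since $|r_t|\le1-t(1-\chi/\sinh\chi)$, we have
\begin{equation}\label{mbound}
m_t(p)\ge c\,\frac{t+p^2}{1+|p|}\;.
\end{equation}
The symbol of $|\tau|B_\infty$ is $b=\partial_tm_t$, which decays exponentially in $p$.

\subsubsection{A bound on each scale}
Let $v(\tau)=\int d\tau'B(\tau,\tau')$. Using $\langle f,|\omega|f\rangle=\frac1{2\pi}\iint|f(\tau)-f(\tau')|^2/s^2$ and \eqref{D}, we may write
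\begin{equation}
\langle f,H_tf\rangle=\frac1{2\pi}\iint\Big(\frac{1-t}{s^2}+\frac t{\sigma^2}\Big)|f(\tau)-f(\tau')|^2+t\int v\,|f|^2\;.
\end{equation}
The function $v$ is continuous and strictly positive. Since $B_\infty\ne0$, Fatou's lemma gives $\liminf_{|\tau|\to\infty}|\tau|v>0$. Hence $v\ge c/\rho$ and, as $\sigma^2\le Cs^2$,
\begin{equation}\label{coer}
\langle f,H_tf\rangle\ge c\,\|f\|_t^2\;,\qquad\|f\|_t^2\equiv\langle f,|\omega|f\rangle+t\int d\tau\,\frac{|f|^2}\rho\;.
\end{equation}

Denote by $f_l$ the root mean square of $f$ on the shell $I_l=\{2^l\le\rho<2^{l+1}\}$, $l\ge0$. Then $\sum f_l^2\le C\int|f|^2/\rho$. By the triangle inequality, $(f_{l+1}-f_l)^2$ is at most the mean of $|f(\tau)-f(\tau')|^2$ over $I_l\times I_{l+1}$, where $|s|\le C2^l$. Hence $\sum(f_{l+1}-f_l)^2\le C\langle f,|\omega|f\rangle$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{agmon}
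\sup_lf_l^2\le\sum_l|f_{l+1}^2-f_l^2|\le C\,t^{-1/2}\|f\|_t^2\;.
\end{equation}

Choose a smooth even function $\psi\ge0$, supported in $\frac12\le|\tau|\le2$, with $\sum_{k\in\mathbb Z}\psi(2^{-k}\tau)=1$ for $\tau\ne0$. Put $\psi_l=\psi(2^{-l}\tau)$ for $l\ge1$, $\psi_0=1-\sum_{l\ge1}\psi_l$, and $B_{kl}=\psi_kB\psi_l$. By \eqref{decay}, the functions $2^{2\max(k,l)}B_{kl}(2^k\tau,2^l\tau')$ are supported in $[-2,2]^2$, and each of their derivatives is bounded uniformly in $k,l$. Expanding them in Fourier series on $[-\pi,\pi]^2$,
\begin{equation}\label{fourier}
B_{kl}=2^{-|k-l|}\sum_{n,n'}c^{kl}_{nn'}\,|e_{kn}\rangle\langle e_{ln'}|\;,\qquad|c^{kl}_{nn'}|\le\frac C{(1+n^2)(1+n'^2)}\;.
\end{equation}
Here $e_{ln}(\tau)=2^{-l}\tilde\psi(2^{-l}\tau)\exp(in2^{-l}\tau)$. The cutoff $\tilde\psi$ equals $1$ on the support of $\psi$ and vanishes outside $\frac13\le|\tau|\le3$. For $l=0$ we use instead a cutoff which equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$.

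Each $e_{ln}$ meets only the shells next to $I_l$ (at most five), so \eqref{agmon} implies $|\langle e_{ln},f\rangle|\le Ct^{-1/4}\|f\|_t$. For $f=R_te_{kn}$, \eqref{coer} yields $c\|f\|_t^2\le{\rm Re}\langle f,e_{kn}\rangle$, and hence
\begin{equation}\label{fbound}
\|R_te_{kn}\|_t\le C\,t^{-1/4}\;.
\end{equation}
We also have $\|R_t\|\le1/\kappa$ and $\|e_{ln}\|_{L^2}\le C2^{-l/2}$. Altogether,
\begin{equation}\label{scale}
|\Tr(R_tB_{kl})|\le C\,2^{-|k-l|}\min\big(t^{-1/2},\,2^{-(k+l)/2}/\kappa\big)\;.
\end{equation}
Summing over $k$ and $l$, for $\kappa<1/2$,
\begin{equation}\label{dom}
|\Tr(R_tB)|\le C\,t^{-1/2}\log(1/\kappa)\;.
\end{equation}

\subsubsection{The exponent}
Fix $t$, $n$ and $k-l$, and consider any sequence with $L=2^l\to\infty$ and $L\kappa\to0$. The function $f_L(\tau)=(R_te_{kn})(L\tau)$ satisfies
\begin{equation}\label{resc}
(|\omega|+tB_L+iL\kappa)f_L=E\;,\qquad E(\tau)=L\,e_{kn}(L\tau)\;,
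\end{equation}
where $E$ does not depend on $L$. By \eqref{fbound}, $\int|f_L|^2/(L^{-1}+|\tau|)$ is bounded. Every subsequence therefore has a further subsequence which converges weakly in $L^2(d\tau/\rho)$. Its limit $f_\infty$ satisfies $\int|f_\infty|^2/|\tau|<\infty$, which means that $f_\infty\in L^2(dx)$.

Let $\xi$ be a smooth function with compact support away from $\tau=0$. By \eqref{decay}, $(|\omega|+tB_L)\xi$ is bounded by $C/\rho^2$. It converges for $\tau\ne0$, and hence in $L^2(\rho\,d\tau)$, to $(|\omega|+tB_\infty)\xi$. Testing \eqref{resc} against $\xi$, we find $m_tf_\infty=|\tau|E$. By \eqref{mbound} this equation has a unique solution in $L^2(dx)$, so the whole sequence converges weakly to $m_t^{-1}|\tau|E$.

The coefficients in \eqref{fourier} converge as well, since $B_L\to B_\infty$. The bounds \eqref{fourier}--\eqref{scale} allow us to sum over $n,n'$ and $k-l$ under the limit. With the trace on the right taken on two-component functions in $L^2(dx)$,
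\begin{equation}\label{local}
\sum_k\Tr(R_tB_{kl})\;\longrightarrow\;\Tr(m_t^{-1}b\,\psi)=\log2\int\frac{dp}{2\pi}\,{\rm tr}\big(m_t^{-1}\partial_tm_t\big)\;,
\end{equation}
where we used $\int dx\,\psi(e^x)=\log2$.

Since the sequence was arbitrary, \eqref{local} holds to any prescribed accuracy for all $K\le l\le\log_2(1/\kappa)-K$, once $K$ is large enough. By \eqref{scale}, the other values of $l$ contribute $O(Kt^{-1/2})$. Thus
\begin{equation}
\lim_{\kappa\to0}\frac{\Tr(R_tB)}{\log(1/\kappa)}=\int\frac{dp}{2\pi}\,\partial_t\log\det m_t(p)\;.
\end{equation}
Because of \eqref{dom}, the limit can be taken inside the integral \eqref{tint}. Because of \eqref{mbound}, the $t$ and $p$ integrals can be interchanged. The limit of $2\,{\rm Im}\,\Gamma/\log(1/\kappa)$ is then $\int\frac{dp}{2\pi}\log(\det m_1/\det m_0)$. Inserting \eqref{symbol}, we finally obtain $P_0=\kappa^{\gamma(\chi)+o(1)}$, with
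\begin{equation}\label{gamma}
\boxed{\;\gamma(\chi)=\frac1\pi\int_0^\infty dp\,\log\bigg[1+\frac1{\sinh^2\pi p}\Big(1-\frac{\sin^2p\chi}{p^2\sinh^2\chi}\Big)\bigg]\;.}
\end{equation}
Integrals of this type also give the cusp exponents of other line defects~\cite{CGT}.

The exponent is positive, and it depends on the motion only through $\chi$. For small $\chi$, we substitute $p=\chi p'$. The integrand is bounded by $\log(1+C/p'^2)$ and tends to $\log(1+1/3\pi^2p'^2)$. For large $\chi$, it tends to its upper bound $2\log\coth\pi p$. Hence
\begin{equation}
\gamma(\chi)\sim\frac{\chi}{\sqrt3\,\pi}\quad(\chi\to0)\;,\qquad\gamma(\chi)\to\frac14\quad(\chi\to\infty)\;.
\end{equation}
The exponent is linear in the magnitude of a small velocity change, although the expansion in the motion starts at second order. It also remains below $1/4$, however violent the change.

\section{The $d=2$ effective action to all orders}\label{sec:d2}
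Huygens' principle is not available for $d=2$, but the positivity of $D$ is. We consider the Euclidean problem of~\cite{FJO} for a field of mass $m$. Let ${\mathcal C}$ be a smooth curve in $\mathbb R^3$, parametrized by arc length $s$ and straight outside a compact set, whose chords satisfy $r\equiv|y(s)-y(s')|\ge c|s-s'|$. The renormalized kernel found in~\cite{FJO} is $-(A-D)$, where now
\begin{equation}
A=\frac1{4\pi}\log\frac{\zeta^2+m^2}{M^2}\;,\qquad D(s,s')=\frac1{4\pi}\Big(\frac{e^{-mr}}r-\frac{e^{-m|s-s'|}}{|s-s'|}\Big)\ge0\;.
\end{equation}
Here $\zeta=i\partial_s$, and $M=\mu e^{2\pi/\lambda_r}$ is the scale generated by renormalization. The positivity of $D$ was used by Exner and Kondej to show that bending produces bound states~\cite{EK}.

We call ${\mathcal C}$ stable if $M<m$ and $A-D$ is strictly positive, so that no such state has become a zero or negative mode. Any given curve is stable for small enough $M$. Relative to a straight line $l$, the effective action is
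\begin{equation}
\Gamma({\mathcal C})-\Gamma(l)=\frac12\log\det(1-S)\;,\qquad S=A^{-1/2}DA^{-1/2}\;.
\end{equation}
The determinant exists. Indeed, $r=|s-s'|\,(1+O((s-s')^2))$ makes $D$ Lipschitz, and $D$ and $\partial_sD$ decay exponentially in $|s|+|s'|$, so the argument \eqref{trace} applies.

For $a>0$,
\begin{equation}
A^{-a}=\frac1{\Gamma(a)}\int_0^\infty dt\,t^{a-1}\Big(\frac{M^2}{\zeta^2+m^2}\Big)^{t/4\pi}\;,
\end{equation}
where $\Gamma(a)$ is Euler's function. Any negative power of $\zeta^2+m^2$ is a positive superposition of Gaussians, so $A^{-a}$ has a strictly positive integrable kernel. It follows that $|\langle f,Sf\rangle|\le\langle|f|,S|f|\rangle$. The norm of $S$ is then the top of its spectrum, which is smaller than $1$ precisely when ${\mathcal C}$ is stable. Therefore
\begin{equation}\label{d2}
\Gamma({\mathcal C})-\Gamma(l)=-\sum_{n=1}^\infty\frac1{2n}\,\Tr\big[(A^{-1}D)^n\big]
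\end{equation}
converges for every stable curve.

Each trace in \eqref{d2} is an integral of non-negative kernels, and the first one is strictly positive unless ${\mathcal C}$ is straight. Hence $\Gamma({\mathcal C})<\Gamma(l)$ for every stable bent curve, at any curvature, and each truncation of \eqref{d2} is an upper bound. Since $D$ is a decreasing function of $r$, a deformation which shortens all the chords, preserving arc length and stability, lowers $\Gamma$ further.

\section{Conclusions}\label{sec:conc}
We have solved the DCE for a point-like object in $d=3$, with no expansion in its amplitude, speed or coupling. The induced charge responds in the same way on all world-lines, so that the motion enters the number of quanta only through the kernel $D$. Every non-inertial motion in the class considered radiates a finite, non-zero mean number of quanta, whose distribution is given by \eqref{gen}.

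In the Dirichlet limit, the probability of emitting no quanta tends to zero. It does so as an inverse logarithm when the velocity is restored, and with the universal exponent \eqref{gamma} when it is not. Thus the scattering length cannot be removed from the problem, even though $|\omega|^3$ is the only kernel allowed by dimensional analysis without it. For the massive field in $d=2$, the lowering of the action by curvature holds in the whole stable regime.

The motion has been prescribed throughout, and in $d=3$ we have only determined the imaginary part of $\Gamma$. It would be interesting to obtain the reaction force from \eqref{g}, and to find a real-time solution for $d=2$, where the self-field keeps a memory of the past trajectory.

\end{document}
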